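\documentclass{amsproc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\renewcommand{\O}{\mathcal{O}}
\renewcommand{\d}{\partial_T}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\CW}{\mathbf{CW}}
\newcommand{\V}{\mathrm{V}}
\newcommand{\Fb}{\bar{\mathrm{F}}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\f}{\bs{f}}
\newcommand{\fb}{\bar{\bs{f}}}
\newcommand{\Ka}{K^{\mathrm{alg}}}

\begin{document}
\setcounter{tocdepth}{2}

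\title[Rank one solvable $p$-adic differential equations]{A Short Proof of the Classification of\\ Rank One Solvable $p$-adic Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pulita classified the rank one solvable differential modules over the Robba ring by an exponent in $\Z_p/\Z$ and an Artin-Schreier character, and wrote their solutions as $\bs{\pi}$-exponentials. We give a short proof of his theorem, for every prime $p$, every complete field of constants, and every Lubin-Tate series relative to the uniformizer $p$. The proof uses Newton polygons, the elements of Witt vectors, and Artin-Schreier theory. It quotes no theorem on $p$-adic differential equations. Slopes, irregularity, Frobenius pull-back and Galois descent are replaced by an induction on Taylor coefficients, a count of the zeros of a polynomial, and a first order congruence.
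\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsubsection{}
Let $K$ be a complete ultrametric extension of $\Q_p$, let $K_\infty$ be obtained by adjoining the roots of unity of $p$-power order, and let $\d:=T\frac{d}{dT}$. The Main Theorem of \cite{Pu1} says that a rank one solvable differential module over the Robba ring $\R_{K_\infty}$ has, in some basis, a solution
\[
T^{a_0}\cdot\exp\Bigl(\pi_s\phi_0(\f)+\pi_{s-1}\frac{\phi_1(\f)}{p}+\cdots+\pi_0\frac{\phi_s(\f)}{p^s}\Bigr).
\]
Here $a_0\in\Z_p$, the $\pi_j$ are Lubin-Tate torsion points, and the $\phi_j(\f)$ are the phantom components of a Witt vector $\f$ of polynomials in $T^{-1}$. The class of $a_0$ modulo $\Z$ and the Artin-Schreier character of the reduction of $\f$ form a complete set of invariants. A proof has to answer three questions.
\begin{enumerate}
\item[(A)] Why does a solvable module have a solution $T^{a_0}\exp(Q)$, with $a_0\in\Z_p$, $Q$ a polynomial in $T^{-1}$, and $\exp(Q)$ integral?
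\item[(B)] Why does every such $\exp(Q)$ come from a Witt vector?
\item[(C)] Which Witt vectors give an over-convergent exponential?
\end{enumerate}

\subsubsection{\textbf{Earlier proofs}}
The exponentials above go back to Dwork, Robba \cite{Ro} and Matsuda \cite{Ma}. Pulita \cite{Pu1} answers (A) by comparing slopes of the radius of convergence. This rests on the continuity and concavity theorem of Christol and Dwork \cite{CD}, the transfer theorem, and Robba's study of $\d-a_0$. His later treatment over the Amice ring \cite{Pu2} also uses Frobenius antecedents. For (B) he applies Robba's algorithm, which removes the term of highest degree of $Q$ by extracting $p$-power roots; a descent is then needed to return to $K_\infty$. For (C) he decomposes $\f$ into co-monomials, reduces to ``pure'' Witt vectors, and computes their irregularity by means of the behaviour of the radius under Frobenius.

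The closest simplification known to us is due to Richard \cite{Ri1,Ri2}, and concerns equations with polynomial coefficients. He answers (B) algebraically, and over the correct field. He splits $Q$ into $p$-typical parts by the theory of big Witt vectors, and determines the kernels of the powers of Frobenius by an induction over an algebraically closed field. He also obtains a criterion of over-convergence. Question (A) is outside the scope of these papers, and the Frobenius structure is quoted in \cite{Ri2} from \cite{Pu1}. Accounts of the cyclotomic exponentials are given by Kedlaya \cite[\S 9]{Ke} and by Dang and Nguyen-Dang \cite[\S 2.3]{DN}.

\subsubsection{\textbf{The present proof}}
For (A), we factor the generic Taylor solution according to the negative, constant and positive parts of the equation. The coefficients of the three factors involve disjoint sets of powers of $T$, so a bound on the product passes to each factor by induction (Lemma \ref{splitting}). This one lemma describes both the solvable and the trivial equations.

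For (B), we remove the term of \emph{lowest} degree of $Q$, which requires no roots. Its coefficient is small enough, because otherwise $\exp(Q)$ would take so many roots of unity as values that $Q$ would have more zeros than its degree (Lemma \ref{zeros}).

For (C), the exponential is congruent to $1+\pi_s(f_0+f_0^p+f_0^{p^2}+\cdots)$ modulo smaller terms. If it is over-convergent, the reduction of the sum is a polynomial, and up to sign this polynomial solves the first Artin-Schreier equation. An induction on the length solves the others (\S\ref{proof345}).

\subsubsection{\textbf{What is borrowed}}
The statements of \S\ref{statements} are Pulita's, and Proposition \ref{surjective} is a form of Richard's theorem \cite{Ri1}. Lemma \ref{nozero} is the rank one case of the bounds of Dwork and Robba \cite{DR}. Lemma \ref{splitting} is modelled on Motzkin's factorization \cite{Mo} and on Dwork's transfer principle. The truncation in Proposition \ref{reduction}, the Witt vectors $\bs{\lambda}(h)$, and their use for integrality and for the Frobenius structure come from \cite{Pu1}. Our proof of Proposition \ref{frobenius} is a rearrangement of Pulita's; the comparison of $\e_{s+1}(p\f)$ with $\e_s(\f)$ on which it rests appears, in the cyclotomic case, in \cite[\S 2.3]{DN}. The congruence in (C) is an instance of the familiar degeneration of Kummer theory to Artin-Schreier theory (cf. \cite{Ma,DN}). All the statements we use from these sources are proved below. What we have not seen elsewhere are the proofs of Lemmas \ref{splitting} and \ref{zeros}, and the use of the congruence in place of the irregularity.

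\subsubsection{\textbf{Organization of the paper}}
Section \ref{sec1} states the classical facts that we use, and answers (A). Section \ref{sec2} constructs the $\bs{\pi}$-exponentials. In Section \ref{sec3} we state the classification, and prove it by answering (C) and then (B).

\section{Notations and rank one equations}\label{sec1}

\subsection{General notations}
Let $p$ be a prime and $\omega:=|p|^{1/(p-1)}$. The valuation of $K$ need not be discrete, and its residue field need not be perfect. We fix an algebraic closure $\Ka$. The letter $L$ denotes a finite extension of $K$ in $\Ka$, and $H$ an arbitrary one, with ring of integers $\O_H$ and residue field $k_H$. We write
\[
x:=T^{-1},
\]
and $t$ for the reduction of $T$.

For a Laurent series $h=\sum h_iT^i$ we set $|h|_\rho:=\sup_i|h_i|\rho^i\in[0,\infty]$. This is a multiplicative norm on the ring of series which converge for $|T|=\rho$. If $u$ lies in $1+TL[[T]]$ or in $1+xL[[x]]$, the expansion $1/u=\sum(1-u)^n$ shows that
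\begin{equation}\label{inverse}
|u|_\rho\leq 1\iff |1/u|_\rho\leq 1 .
\end{equation}
The Robba ring $\R_L$ consists of the Laurent series over $L$ which converge on some annulus $1-\varepsilon<|T|<1$. We set $\R_H:=\R_K\otimes_KH=\bigcup_{L\subseteq H}\R_L$.

Let $\Omega$ be a complete algebraically closed extension of $\Q_p$. We use the Newton polygon in the following form (cf. \cite[Ch.~6]{Rt}).
\begin{enumerate}
\item[(N)] If $0\neq y=\sum y_nz^n\in\Omega[[z]]$ converges for $|z|\leq r$, then its number of zeros in this disk, with multiplicities, is the largest $n$ for which $|y_n|r^n$ is maximal.
\end{enumerate}

\begin{lemma}\label{nozero}
Let $y=\sum y_nz^n\in 1+z\Omega[[z]]$. If the series $y$ and $y'/y$ converge for $|z|<r$, then $|y_n|r^n\leq 1$ for all $n$.
\end{lemma}
\begin{proof}
At a zero of $y$, the function $y'=(y'/y)\,y$ would vanish to an order at least that of $y$, which is impossible in characteristic $0$. So $y$ has no zeros. Apply (N) to all radii smaller than $r$.
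\end{proof}

\begin{definition}
Let $\Sol$ be the set of formal series $u=\exp(Q)$, with $Q\in x\Ka[x]$, such that $|u|_1\leq 1$. Let $\Sol^\dag\subseteq\Sol$ be the subset on which $|u|_\rho\leq 1$ for some $\rho<1$.
\end{definition}

Both sets are multiplicative groups, by \eqref{inverse}. By Lemma \ref{nozero}, applied in the variable $x$, an element of $\Sol$ lies in $\Sol^\dag$ if and only if it is \emph{over-convergent}, that is, belongs to the Robba ring. It is then a unit of that ring.

\subsection{Rank one differential equations}
As in \cite{Pu1}, differential modules are free. A rank one module over $\R_L$ is given in a basis by an operator $\d-g$, where $g=\sum a_iT^i\in\R_L$ is called its matrix. A change of basis adds $\d(h)/h$ to $g$, with $h\in\R_L^\times$, and the tensor product adds the matrices.

\subsubsection{\textbf{Taylor solution and solvability}}
Let $g_{[n]}$ be the matrix of $(d/dT)^n$, and put $Y_n:=T^ng_{[n]}/n!$. Thus
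\begin{equation}\label{recursion}
Y_0=1,\qquad (n+1)Y_{n+1}=(\d+g-n)Y_n .
\end{equation}
For $\rho<1$ close to $1$, the radius of convergence of the module is $\rho\cdot r(\rho)$, where
\[
r(\rho):=\min\bigl(1,\ \liminf_n|Y_n|_\rho^{-1/n}\bigr).
\]
The module is \emph{solvable} if $r(\rho)\to 1$ as $\rho\to1^-$.

The series $Y_g:=\sum Y_nz^n$ is the Taylor solution at $T$, evaluated at $T(1+z)$. One has
\begin{equation}\label{closed}
Y_g=(1+z)^{a_0}\exp\Bigl(\sum_{i\neq0}\frac{a_i}{i}\,T^i\bigl((1+z)^i-1\bigr)\Bigr)\quad\text{in }\R_L[[z]].
\end{equation}
Indeed the right hand side is $1$ at $z=0$ and satisfies $(1+z)\frac{\partial Y}{\partial z}=(\d+g)Y$, which is \eqref{recursion}. In particular $Y_{g+\tilde g}=Y_gY_{\tilde g}$. If $g=\d(h)/h$ with $h\in\R_L^\times$, then $Y_n=h^{-1}\sum_i\binom{i}{n}h_iT^i$. Hence
\begin{equation}\label{trivialbound}
\text{for a trivial module, }\ |Y_n|_\rho\leq1\ \text{ for all $\rho<1$ close to $1$ and all $n$.}
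\end{equation}
It follows that solvability does not depend on the basis.

\begin{lemma}\label{integral}
If $\d-g$ is solvable, then $|Y_n|_1\leq1$ for all $n$.
\end{lemma}
\begin{proof}
Fix $\rho<1$ close to $1$, and embed the ring of series convergent for $|T|=\rho$ isometrically in a field $\Omega$ as above. Then $Y_g\in\Omega[[z]]$ converges for $|z|<r(\rho)$. So does its logarithmic derivative $\sum_ia_iT^i(1+z)^{i-1}$, whose coefficients are bounded by $|g|_\rho$. By Lemma \ref{nozero}, every term $cT^i$ of $Y_n$ satisfies $|c|\rho^ir(\rho)^n\leq1$. Let $\rho$ tend to $1$.
\end{proof}

\subsubsection{\textbf{Reduction to exponentials of polynomials}}

\begin{lemma}[Splitting]\label{splitting}
Let $g=\sum_{i\geq-d}a_iT^i\in\R_L$, and consider the formal series
\[
u^-(x):=\exp\Bigl(\sum_{i<0}\frac{a_i}{i}T^i\Bigr),\qquad
u^+(T):=\exp\Bigl(\sum_{i>0}\frac{a_i}{i}T^i\Bigr).
\]
Let $0<\rho\leq1$. If $|Y_n|_\rho\leq1$ for all $n$, then $|u^-|_\rho\leq1$, $|u^+|_\rho\leq1$ and $a_0\in\Z_p$.
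\end{lemma}
\begin{proof}
By \eqref{closed}, $Y_g=Y^-Y^0Y^+$ in $L(\!(T)\!)[[z]]$, where
\[
Y^-=\frac{u^-(x/(1+z))}{u^-(x)},\qquad Y^0=(1+z)^{a_0},\qquad Y^+=\frac{u^+(T(1+z))}{u^+(T)}.
\]
For $n\geq1$ their coefficients of $z^n$ satisfy $Y^-_n\in xL[x]$, $Y_n^0\in L$, $Y_n^+\in TL[[T]]$, and
\[
Y_n^-+Y_n^0+Y_n^+=Y_n-\sum_{\substack{i+j+l=n\\ i,j,l<n}}Y_i^-Y_j^0Y_l^+ .
\]
The three terms on the left have no power of $T$ in common, so each is bounded by the norm of their sum. By induction on $n$, all three have norm $|\cdot|_\rho$ at most $1$.

The coefficient of $T^i$ in $Y^+$ is a polynomial in $z$, and we have just bounded its coefficients by $\rho^{-i}$. Setting $z=-1$ gives $|1/u^+|_\rho\leq1$, hence $|u^+|_\rho\leq 1$. The substitution $z\mapsto(1+z)^{-1}-1\in z\Z[[z]]$ preserves the bounds on $Y^-$, and turns it into $u^-(x(1+z))/u^-(x)$. So the same argument gives $|u^-|_\rho\leq1$.

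Finally $(1+z)^{a_0}\in\O_L[[z]]$. Let $b$ be a point of the compact set $\Z_p$ nearest to $a_0$, and let $c:=a_0-b$. Then $(1+z)^c\in\O_L[[z]]$. For all $i\in\Z$ we have $|c-i|\geq|c|$, and therefore $|c-i|\geq|i|$. Hence, for all $n\geq 1$,
\[
1\geq\Bigl|\binom{c}{n}\Bigr|=\frac{|c|}{|n|}\prod_{i=1}^{n-1}\frac{|c-i|}{|i|}\geq\frac{|c|}{|n|}.
\]
Taking for $n$ the powers of $p$, we get $c=0$.
\end{proof}

For $a\in\Z_p$ and $u\in\Sol$, let $\M(a,u)$ be the module with matrix $a+\d(u)/u$. Its solution at $\infty$ is $T^au$. If $u=\exp(Q)$ has coefficients in $L$, this matrix lies in $\O_L[x]$, because $\d(u)/u=\d(Q)$ and $u$ is a unit of $\O_L[[x]]$.

\begin{proposition}\label{reduction}
\emph{(i)} Up to isomorphism, the rank one solvable modules over $\R_L$ are exactly the $\M(a,u)$, where $a\in\Z_p$ and $u\in\Sol$ has coefficients in $L$.

\emph{(ii)} Such a module is trivial over $\R_L$ if and only if $a\in\Z$ and $u\in\Sol^\dag$.
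\end{proposition}
\begin{proof}
(i) Let $\d-g$ be solvable, and fix $\rho<1$ inside the open annulus of convergence of $g$. For $d$ large, $\tau:=\sum_{i<-d}a_iT^i/i$ satisfies $|\tau|_\rho<\omega$. Then $\exp(\pm\tau)$ converges for $|T|\geq\rho$, so after a change of basis we have $a_i=0$ for $i<-d$. By Lemma \ref{integral}, we may apply Lemma \ref{splitting} with radius $1$. It gives $a_0\in\Z_p$, $u^-\in\Sol$, and $u^+\in1+T\O_L[[T]]\subset\R_L^\times$. Dividing the basis by $u^+$, we obtain $\M(a_0,u^-)$.

Conversely, let $a\in\Z_p$ and $u=\exp(Q)\in\Sol$, with $\deg Q\leq d$. The series $Y_g=(1+z)^au(x/(1+z))/u(x)$ of $\M(a,u)$ has integral coefficients. By \eqref{recursion}, $Y_n$ is a polynomial in $x$ of degree at most $dn$. So $|Y_n|_\rho\leq\rho^{-dn}$, and $r(\rho)\geq\rho^d$ tends to $1$.

(ii) If $\M(a,u)$ is trivial, then \eqref{trivialbound} and Lemma \ref{splitting} give $u\in\Sol^\dag$. So $u\in\R_L^\times$, and $\d(h)=ah$ has a solution $h\in\R_L^\times$. This means $(i-a)h_i=0$ for all $i$, whence $a\in\Z$. Conversely, if $a\in\Z$ and $u\in\Sol^\dag$, then $T^au\in\R_L^\times$.
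\end{proof}

\subsection{Witt vectors and Artin-Schreier theory}\label{witt}
For a ring $R$, we denote by $\W(R)$ the ring of Witt vectors, and by $\W_s(R)$ that of the vectors $\bs{r}=(r_0,\ldots,r_s)$. If $I$ is an ideal of $R$, the vectors with entries in $I$ form an ideal $\W_s(I)$. The phantom components $\phi_j(\bs{r})=\sum_{i\leq j}p^ir_i^{p^{j-i}}$ are ring morphisms, and the shift $\V:\W_s(R)\to\W_{s+1}(R)$ is additive. We use four classical facts (\cite[Ch.~IX, \S1]{Bou}, \cite[Ch.~7, \S2]{Rt}, \cite[Ch.~II, \S6 and Ch.~X, \S3]{Se}).
\begin{enumerate}
\item[(W1)] Let $R$ have no $p$-torsion. Then a Witt vector is determined by its phantom components. If $\sigma$ is an endomorphism of $R$ with $\sigma(h)\equiv h^p \bmod pR$ for all $h$, then each sequence $(\sigma^j(h))_{j\geq0}$ is the phantom vector of an element of $\W(R)$.
\item[(W2)] The Artin-Hasse series $E(Z):=\exp(\sum_{j\geq0}Z^{p^j}/p^j)$ lies in $\Z_p[[Z]]$.
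\item[(W3)] In characteristic $p$, the map $\Fb:(r_i)\mapsto(r_i^p)$ is a ring morphism which commutes with $\V$, and $p\cdot(r_0,\ldots,r_{s+1})=\V\Fb(r_0,\ldots,r_s)$.
\item[(AS)] Let $R$ be a field of characteristic $p$. For $\bs{r}\in\W_s(R)$, solve $(\Fb-1)\bs{\nu}=\bs{r}$ in $\W_s(R^{\mathrm{sep}})$. Then $\delta(\bs{r}):\gamma\mapsto\gamma(\bs{\nu})-\bs{\nu}$ is a character of $\mathrm{Gal}(R^{\mathrm{sep}}/R)$ with values in $\Z/p^{s+1}\Z$. The map $\delta$ is additive, with kernel $(\Fb-1)\W_s(R)$.
\end{enumerate}
We embed $\Z/p^{s+1}\Z$ in $\Q_p/\Z_p$ by $1\mapsto p^{-s-1}$, so that $\delta\circ\V=\delta$.

\subsection{Lubin-Tate series}
We fix $P\in\Z_p[[X]]$ with
\[
P(X)\equiv pX \bmod X^2,\qquad P(X)\equiv X^p\bmod p .
\]
These are the Lubin-Tate series whose group is isomorphic to $\widehat{\mathbb{G}}_m$, which is the hypothesis of the Main Theorem of \cite{Pu1}. The group itself will play no role. Let $P^{(j)}$ be the $j$-th iterate of $P$, with $P^{(0)}=X$. We fix a sequence $\bs{\pi}=(\pi_j)_{j\geq0}$ in the open unit disk of $\Q_p^{\mathrm{alg}}\subseteq\Ka$ such that $\pi_0\neq0$, $P(\pi_0)=0$ and $P(\pi_{j+1})=\pi_j$. The Newton polygon gives $|\pi_j|=\omega^{1/p^j}$. This applies in particular to $(1+X)^p-1$, so
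\begin{equation}\label{roots}
|\zeta-1|\leq|\pi_m|\quad\text{whenever }\zeta^{p^{m+1}}=1 .
\end{equation}
We set $K_s:=K(\pi_s)$, which contains $\pi_0,\ldots,\pi_s$, and $K_\infty:=\bigcup_sK_s$. The residue field of $K_\infty$ is denoted by $k_\infty$.

\section{The $\bs{\pi}$-exponentials}\label{sec2}

\subsection{Construction and first order congruence}
For $h\in\Z_p[[X]]$, let $\bs{\lambda}(h)\in\W(\Z_p[[X]])$ be the vector with phantom components $h(P^{(j)}(X))$. It exists by (W1), applied to $\sigma(h)=h\circ P$.

\begin{lemma}\label{Em}
The series $E_m(Z):=\exp\bigl(\sum_{j=0}^m\pi_{m-j}Z^{p^j}/p^j\bigr)$ lies in $\Z_p[\pi_m][[Z]]$, and
\[
E_m(Z)\equiv1+\pi_m\sum_{j\geq0}Z^{p^j}\pmod{\pi_m^2}.
\]
\end{lemma}
\begin{proof}
Write $\bs{\lambda}(X)=(\lambda_0,\lambda_1,\ldots)$. By (W2),
\[
\exp\Bigl(\sum_{j\geq0}P^{(j)}(X)\frac{Z^{p^j}}{p^j}\Bigr)=\prod_{i\geq0}E(\lambda_iZ^{p^i})\in\Z_p[[X,Z]].
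\]
Since $P^{(j)}(X)\equiv p^jX\bmod X^2$, this series is congruent to $1+X\sum_jZ^{p^j}$ modulo $X^2$. Now set $X=\pi_m$.
\end{proof}

\begin{definition}
For $\f=(f_0,\ldots,f_s)\in\W_s(x\O_H[x])$, we set
\[
\e_s(\f):=\exp\Bigl(\sum_{j=0}^s\pi_{s-j}\frac{\phi_j(\f)}{p^j}\Bigr).
\]
This is the series $\e_{p^s}(\f,1)$ of \cite{Pu1}. We denote by $\fb\in\W_s(t^{-1}k_H[t^{-1}])$ the reduction of $\f$.
\end{definition}

The additivity of $\phi_j$ and its defining formula give
\begin{equation}\label{rules}
\e_s(\f+\f')=\e_s(\f)\e_s(\f'),\quad\ \e_{s+1}(\V\f)=\e_s(\f),\quad\ \e_s(\f)=\prod_{i=0}^sE_{s-i}(f_i).
\end{equation}
By Lemma \ref{Em}, $\e_s(\f)\in\Sol$. Moreover, since $|\pi_j|<|\pi_s|$ for $j<s$,
\begin{equation}\label{congruence}
\frac{\e_s(\f)-1}{\pi_s}\ \text{ is integral, with reduction }\ \sum_{j\geq0}\bar f_0^{\,p^j}\in t^{-1}k_H[[t^{-1}]].
\end{equation}

\subsection{Reduction and Frobenius structure}
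For $u,v\in\Sol$, we write $u\sim v$ if $u/v\in\Sol^\dag$. This relation does not refer to a field of coefficients, so in this subsection we take $H=\Ka$.

\begin{proposition}\label{frobenius}
Let $\f,\f'\in\W_s(x\O_H[x])$. Then $\e_s(\f')\sim\e_s(\f)$ in each of the following cases:
\[
\text{\emph{(i)}}\ \ \fb'=\fb;\qquad\qquad\text{\emph{(ii)}}\ \ \fb'=\Fb(\fb).
\]
\end{proposition}
\begin{proof}
(i) By additivity, it suffices to show that $\e_s(\f)\in\Sol^\dag$ if $\fb=0$. In that case the polynomials $f_i$ satisfy $|f_i|_1<1$, hence $|f_i|_\rho\leq1$ for some $\rho<1$. As the $E_m$ are integral, \eqref{rules} gives $|\e_s(\f)|_\rho\leq1$.

(ii) Let $\bs{\mu}\in\W_{s+1}(\O_H)$ be obtained from $\bs{\lambda}(P(X)/X)$ by setting $X=\pi_{s+1}$. Then $\pi_{s+1-j}\,\phi_j(\bs{\mu})=P(\pi_{s+1-j})$, which is $\pi_{s-j}$ for $j\leq s$ and $0$ for $j=s+1$. So, with $\bs{h}:=(f_0,\ldots,f_s,0)$,
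\[
\e_s(\f)=\e_{s+1}(\bs{\mu}\bs{h}).
\]
At $X=0$ all the phantom components of $\bs{\lambda}(P(X)/X)$ equal $p$, so this vector becomes $p\in\W(\Z_p)$. Since $|\pi_{s+1}|<1$, it follows that $\bs{\mu}$ and $p$ have the same reduction. By (W3), the reduction of $\bs{\mu}\bs{h}$ is $\V\Fb(\fb)=\V\fb'$. By (i), $\e_{s+1}(\bs{\mu}\bs{h})\sim\e_{s+1}(\V\f')=\e_s(\f')$.
\end{proof}

\section{The classification over $\R_{K_\infty}$}\label{sec3}

\subsection{Statement of the results}\label{statements}
Every differential module over $\R_{K_\infty}$ is defined over some $\R_{K_m}$. The following statements are those of \cite[\S3.1]{Pu1}.

\begin{theorem}[Pulita's Main Theorem]\label{main}
Let $L$ be $K$ or one of the fields $K_m$, and let $M$ be a rank one solvable differential module over $\R_L$. In a suitable basis of $M$:
\begin{enumerate}
\item the matrix of $\d$ belongs to $\O_L[T^{-1}]$;
\item the solution at $\infty$ is $T^{a_0}\e_s(\f)$, for some $a_0\in\Z_p$, some $s\geq0$ and some $\f\in\W_s(T^{-1}\O_{K_s}[T^{-1}])$. That is, the operator is
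\begin{equation}\label{operator}
\d-a_0-\sum_{j=0}^s\pi_{s-j}\sum_{i=0}^jf_i^{\,p^{j-i}-1}\,\d(f_i).
\end{equation}
\end{enumerate}
Conversely, every module $\M(a_0,\e_s(\f))$ with $a_0\in\Z_p$ is solvable.

Let $H/K$ be algebraic, with $\pi_s,\pi_{s'}\in H$ (for instance $H=K_\infty$). Let $\f$ and $\f'$ be Witt vectors with entries in $T^{-1}\O_H[T^{-1}]$. Then $\M(a_0,\e_s(\f))$ and $\M(a_0',\e_{s'}(\f'))$ are isomorphic over $\R_H$ if and only if
\[
a_0-a_0'\in\Z\qquad\text{and}\qquad\delta(\fb)=\delta(\fb')
\]
as characters of the absolute Galois group of $k_H(\!(t)\!)$.
\end{theorem}

\begin{theorem}\label{exponentials}
Let $H/K$ be algebraic, and let $\f,\f'\in\W_s(T^{-1}\O_H[T^{-1}])$.
\begin{enumerate}
\item[(3)] If $\fb'=\fb$, then $\e_s(\f')/\e_s(\f)$ is over-convergent.
\item[(4)] If $\fb'=\Fb(\fb)$, then $\e_s(\f')/\e_s(\f)$ is over-convergent.
\item[(5)] The following conditions are equivalent:
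\begin{enumerate}
\item[(a)] $\e_s(\f)$ is over-convergent;
\item[(b)] $\fb\in(\Fb-1)\W_s(t^{-1}k_H[t^{-1}])$;
\item[(c)] the character $\delta(\fb)$ of the absolute Galois group of $k_H(\!(t)\!)$ is zero.
\end{enumerate}
\end{enumerate}
\end{theorem}

Let $\mathrm{Pic}^{\mathrm{sol}}(\R_{K_\infty})$ be the group of isomorphism classes of rank one solvable modules, and let $\CW:=\varinjlim_s\W_s$, the limit being taken along $\V$.

\begin{corollary}\label{pic}
The map $(a_0,\fb)\mapsto\M(a_0,\e_s(\f))$ induces an isomorphism
\[
\Z_p/\Z\ \oplus\ \frac{\CW(t^{-1}k_\infty[t^{-1}])}{(\Fb-1)\CW(t^{-1}k_\infty[t^{-1}])}\ \xrightarrow{\ \sim\ }\ \mathrm{Pic}^{\mathrm{sol}}(\R_{K_\infty}).
\]
\end{corollary}

\begin{remark}
In \cite{Pu1} the field of definition in (1) is again written $K$. The arXiv version of that paper prints the double sum of \eqref{operator} with the opposite sign. The sign above is the one obtained by differentiating the solution.
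\end{remark}

\subsection{Proofs}

\subsubsection{\textbf{Proof of (3), (4) and (5)}}\label{proof345}
Assertions (3) and (4) are Proposition \ref{frobenius}. They show that (b) implies (a), and (AS) shows that (b) implies (c).

Assume (a) or (c). We first find $y\in t^{-1}k_H[t^{-1}]$ such that
\[
y^p-y=\bar f_0 .
\]
Under (a), the coefficients of $\e_s(\f)$ tend to $0$. By \eqref{congruence}, the series $y:=-\sum_{j\geq0}\bar f_0^{\,p^j}$ is therefore a polynomial, and it satisfies the equation. Under (c), the equation has a solution in $k_H(\!(t)\!)$ by (AS), and we take for $y$ its polar part.

We now prove (b) by induction on $s$. The case $s=0$ has just been treated. If $s>0$, then
\[
\fb-(\Fb-1)(y,0,\ldots,0)=\V\bar{\bs{h}}
\]
for some $\bs{h}\in\W_{s-1}(x\O_H[x])$, because the first entry of the left hand side is zero. By (3), (4) and \eqref{rules} we have $\e_{s-1}(\bs{h})\sim\e_s(\f)$, and by (AS) we have $\delta(\bar{\bs{h}})=\delta(\fb)$. So $\bs{h}$ again satisfies (a) or (c), hence it satisfies (b). Since $\V$ commutes with $\Fb$, so does $\f$.\qed

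\subsubsection{\textbf{Proof of (1) and (2)}}

\begin{lemma}[Counting zeros]\label{zeros}
Let $u=\exp(Q)\in\Sol$, and let $cx^n$, $c\neq0$, be the term of lowest degree of $Q$. If $\deg Q<np^{m+1}$, then $|c|\leq|\pi_m|$.
\end{lemma}
\begin{proof}
Suppose not, and choose $r<1$ with $|c|r^n>|\pi_m|$. We work on the disk $|x|\leq r$, over the completion of $\Ka$. The Gauss norm of $u-1$ on this disk is at most $r<1$, so $Q=\log u$ holds there as an identity of functions.

Let $\zeta^{p^{m+1}}=1$. By \eqref{roots} and (N), the series
\[
u-\zeta=(1-\zeta)+cx^n+\cdots
\]
has at least $n$ zeros in the disk, counted with multiplicities. Each of them is a zero of $Q$, since $\log\zeta=0$. The multiplicities are the same, since $du/dx=u\cdot dQ/dx$. Different $\zeta$ give different zeros. So the non-zero polynomial $Q$ has at least $np^{m+1}>\deg Q$ zeros, which is absurd.
\end{proof}

\begin{proposition}\label{surjective}
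Let $u=\exp(Q)\in\Sol$, with $Q\in xK_s[x]$ and $\deg Q<p^{s+1}$. Then $u=\e_s(\f)$ for some $\f\in\W_s(x\O_{K_s}[x])$.
\end{proposition}
\begin{proof}
Put $d:=p^{s+1}-1$. If $Q\neq0$, let $cx^n$ be its term of lowest degree, and define $m\in\{0,\ldots,s\}$ by $np^m\leq d<np^{m+1}$. By Lemma \ref{zeros}, $b:=c/\pi_m$ lies in $\O_{K_s}$. By \eqref{rules},
\[
E_m(bx^n)=\e_s(0,\ldots,0,bx^n,0,\ldots,0)\in\Sol,
\]
where the non-zero entry has index $s-m$. The logarithm of this series has degree $np^m\leq d$ and lowest term $cx^n$. Hence $u/E_m(bx^n)$ satisfies the same hypotheses as $u$, and its logarithm is divisible by $x^{n+1}$. After at most $d$ such divisions the logarithm is $0$. We take for $\f$ the sum of the Witt vectors used.
\end{proof}

Let now $M$ be as in Theorem \ref{main}. By Proposition \ref{reduction}(i), $M\cong\M(a_0,u)$ over $\R_L$, with $a_0\in\Z_p$ and $u=\exp(Q)\in\Sol$. The matrix of $\M(a_0,u)$ lies in $\O_L[x]$, which is (1). Choose $s$ with $L\subseteq K_s$ and $\deg Q<p^{s+1}$. Proposition \ref{surjective} gives $u=\e_s(\f)$, which is (2), in the same basis.\qed

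\subsubsection{\textbf{End of the proof}}
The modules $\M(a_0,\e_s(\f))$ are solvable by Proposition \ref{reduction}(i). To compare two of them we may suppose $s=s'$, since $\V$ changes neither the exponential nor the character. They are isomorphic over $\R_H$ if and only if $\M(a_0-a_0',\e_s(\f-\f'))$ is trivial over $\R_L$ for some finite extension $L\subseteq H$ of $K$. By Proposition \ref{reduction}(ii), this means that $a_0-a_0'\in\Z$ and that $\e_s(\f-\f')$ is over-convergent. By (5), the last condition is $\delta(\fb)=\delta(\fb')$. This proves Theorem \ref{main}.

The map of Corollary \ref{pic} is a well defined group morphism by \eqref{rules}, (3) and (4). It is surjective by (2), and injective by Proposition \ref{reduction}(ii) and (5).\qed

\end{document}
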